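\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\about[1]{\par\medskip\noindent\refstepcounter{para}%
\textbf{\thepara.\ #1.}\ }

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\gl{\mathfrak{gl}}
\newcommand\n{\mathfrak n}
\newcommand\vv{\overline v}
\newcommand\GT{\mathsf{GT}}
\newcommand\soc{\mathrm{soc}}
\newcommand\eps{\varepsilon}
\newcommand\A{\mathcal A}
\newcommand\T{\mathcal T}
\newcommand\Rep{\mathsf{Rep}}
\DeclareMathOperator\tr{tr}

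\title[Gaps in Gelfand-Tsetlin multiplicities]{Gaps in Gelfand-Tsetlin
multiplicities and characters of socles of universal tableaux modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial formula for all Gelfand-Tsetlin
multiplicities of the socle of an arbitrary universal tableaux
$\gl_n$-module. We also show that the Futorny-Ovsienko bound can be halved
for all simple Gelfand-Tsetlin modules outside an explicit family, finite in
each component of the category. The family consists of the simple modules that
occur exactly once in the universal tableaux module. Each of them attains the
bound on a single cone and at most $\frac{n-2}{n-1}$ of it elsewhere. Both
constants are optimal for every $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A Gelfand-Tsetlin module over $\gl(n,\CC)$ is a direct sum of generalized
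eigenspaces $M[w]$ for the Gelfand-Tsetlin subalgebra $\Gamma$, indexed by
tableaux $w\in\CC^\mu=\CC^1\times\cdots\times\CC^n$ up to permutations of each
row. A central problem of the theory is to find the dimensions of these spaces
when $M$ is simple.

Fix a seed $\vv\in\CC^\mu$ (see \S\ref{notation}). Let $X$ be the set of
tableaux obtained from $\vv$ by integral shifts of the entries below the top
row, and let $W=S_{\pi(\vv)}$ be the stabilizer of $\vv$ in
$S_1\times\cdots\times S_{n-1}$. Denote by $\GT_\zeta$ the category of
Gelfand-Tsetlin modules supported on $X$. Futorny and Ovsienko \cite{FO14}
proved that its simple objects satisfy the \emph{FO inequality}
\begin{equation}\label{FO}
\dim M[w]\leq B(w):=|W/W_w|\qquad(w\in X).
\end{equation}
In particular no multiplicity exceeds $Q_n=1!\,2!\cdots(n-1)!$. The universal
tableaux module $V=V(T(\vv))$ has $\dim V[w]=B(w)$ for all $w\in X$. Futorny,
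Grantcharov, Ramirez and Zadunaisky \cite[Theorem 1.1]{FGRZ} showed that $V$
has a simple socle $V_\soc$. They also showed that the \emph{essential support}
of $V_\soc$, the set where \eqref{FO} is an equality, is a nonempty finite
union of cones. Their theorem does not give the other multiplicities of
$V_\soc$.

Much has since been learned through KLRW algebras \cite{KTWWY,Web}. Webster
\cite{Web} identified the classes of simple modules with a dual canonical
basis, and showed that $\sum_M\dim M[w]\leq B(w)$, the sum running over all
simple modules. Silverthorne and Webster \cite{SW} gave a recursive algorithm
for the multiplicities, which they carried out for $n\leq 4$, and constructed
bases of Verma modules adapted to $\Gamma$. They also determined the integral
weights at which the value $Q_n$ is reached. Finally, they proved that every
simple module is canonical in the sense of \cite{EMV}, which implies that it is
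a subquotient of a universal tableaux module.

In this paper we compute the whole character of $V_\soc$ in closed form, and we
find the best constants in \eqref{FO} away from the cases of equality. An
\emph{edge} is a pair of positions $(a,b)$, with $b$ one row above $a$, such
that $\vv_a-\vv_b\in\ZZ$. Its \emph{sign} $s_w(a,b)$ at $w\in X$ is $+$ if
$w_a\leq w_b$ and $-$ otherwise. The $W$-invariant functions of the form $s_w$
are called \emph{types}. For instance, an integral seed with $r$ distinct
entries in its top row has $2^{n-2}(r+1)$ types. Split each row of $\vv$ into
classes modulo $\ZZ$ and number the positions of each class $1,2,\ldots$, doing
so in weakly increasing order of the entries in the top row. We call $w$
\emph{monotone} if $w_a\leq w_b$ for each edge $(a,b)$ whose ends have the same
number. Our main result is the following.

\begin{Theorem}\label{main}
Let $\vv$ be any seed, and let $d\leq n-1$ be the largest size of a class below
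the top row.
\begin{enumerate}[(i)]
\item For every $w\in X$, the multiplicity $\dim V_\soc[w]$ is the number of
monotone tableaux in the orbit $Ww$.
\item For each type $\eps$ there is a simple module $M_\eps$ whose essential
support is $\{w\in X\mid s_w=\eps\}$. The constant type $+$ gives
$M_+=V_\soc$.
\item If $s_w\neq\eps$ then $\dim M_\eps[w]\leq(1-\frac1d)B(w)$.
\item Every other simple module $M$ in $\GT_\zeta$ satisfies
$\dim M[w]\leq\frac12B(w)$ for all $w\in X$.
\item For $n\geq3$ and $\vv=\mathbf 0$, each of the bounds in (iii) and (iv) is
attained at a weight with $B(w)=Q_n$.
\end{enumerate}
\end{Theorem}

Thus for $n\geq 3$ the second largest multiplicity of a simple Gelfand-Tsetlin
$\gl(n,\CC)$-module is exactly $\frac{n-2}{n-1}Q_n$. Part (ii) extends the
equality criterion of \cite{SW} to all weights. When $V_\soc$ is a Verma
module, its multiplicities can also be obtained from the bases of \cite{SW}.
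To our knowledge, (i) for general seeds and (iii)--(v) are new. We realize
every $M_\eps[w]$ as an explicit principal ideal in the cohomology of a flag
variety (Theorem \ref{T:simple}), and we extend (i) to all the types that we
call one-sided (Theorem \ref{T:character}).

The inequalities come from a family of identities, which is our second result.
A \emph{lacing} is a set $L$ of edges that contains no path between two
distinct positions of a row $k<n$. For $o:L\to\{\pm\}$, let $B_o(w)$ be the
number of $w'\in Ww$ with $s_{w'}|_L=o$, so that $\sum_oB_o(w)=B(w)$.

\begin{Theorem}\label{second}
Let $L$ be a lacing, and let $M$ run over the simple modules in $\GT_\zeta$.
\begin{enumerate}[(i)]
\item There are integers $m_o(M)\geq0$ with $\sum_om_o(M)=[V:M]\geq1$ such that
\[
\sum_Mm_o(M)\dim M[w]=B_o(w)\qquad\text{for all $o$ and all $w\in X$}.
\]
\item For each $M$ there is an $o$ such that $\dim M[w]\leq B_o(w)$ for all
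$w\in X$.
\item $[V:M]=1$ if and only if $M\cong M_\eps$ for some type $\eps$.
\end{enumerate}
\end{Theorem}

Part (iii) is an algebraic counterpart of the theorem of Caldero and Schiffler
\cite{CS} that rationally smooth orbit closures of Dynkin quivers are linear
spaces. We do not use that theorem. Sections 2--5 are algebraic, and Section 6
uses the geometry of quiver flag varieties. We finish with an example showing
that the counting formula does not extend to all types.

\section{Preliminaries on sign patterns of tableaux}

\about{Notation}\label{notation}
Let $n\geq 2$, let $\Sigma=\{(k,i)\mid1\leq i\leq k\leq n\}$ be the set of
positions, and let $\Sigma'$ be the subset with $k<n$. The group
$S_\mu=S_1\times\cdots\times S_n$ permutes $\Sigma$ and the canonical basis
$\{\delta^a\}_{a\in\Sigma}$ of $\CC^\mu$. For $s,t\in\CC$ we write $s\leq t$
when $t-s\in\ZZ_{\geq0}$.

We fix a seed $\vv$ in the sense of \cite{FGRZ} and put
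$X=\vv+\sum_{a\in\Sigma'}\ZZ\delta^a$. Every simple Gelfand-Tsetlin module is
supported on such a set. Two positions of a row are in the same \emph{class} if
their entries in $\vv$ differ by an integer. Classes contained in $\Sigma'$ are
called \emph{blocks}. We need two properties of seeds: $\vv$ is constant on
each block, and $\vv_a\leq\vv_b$ for each edge $(a,b)$. The group $W$ is the
product of the symmetric groups of the blocks. It acts on $X$ and on the set of
edges. Two points of $X$ are $S_\mu$-conjugate if and only if they are
$W$-conjugate.

\about{Orientations and types}
An \emph{orientation} is a $W$-invariant function $\eps$ from the set of edges
to $\{\pm\}$. We say that $w$ \emph{violates} the edge $\alpha$ if
$s_w(\alpha)\neq\eps(\alpha)$, and we denote the set of such edges by
$N(w)=N^\eps(w)$.

\begin{Lemma}\label{L:types}
For an orientation $\eps$ the following are equivalent.
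\begin{enumerate}[(a)]
\item $\eps$ is a type.
\item If $(a,b)$ and $(a,b')$ are edges ending in the top row,
$\vv_b\leq\vv_{b'}$ and $\eps(a,b)=+$, then $\eps(a,b')=+$.
\item $\eps=s_u$ for some $u\in X$ fixed by $W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Only (b)$\Rightarrow$(c) needs proof. We choose a constant value for $u$ on
each block, starting from row $n-1$ and going down. On a block joined to the
top row, take the least top entry joined to it by a positive edge. If there is
none, take a value larger than all top entries joined to it. On a lower block
joined to a block above it of value $t$, take $t$ or $t+1$ according as the
sign is $+$ or $-$. On the other blocks keep the value of $\vv$.
\end{proof}

Hence there are $2^q\prod_I(r_I+1)$ types. Here $q$ is the number of pairs of
blocks joined by edges, $I$ runs over the blocks of row $n-1$, and $r_I$ is the
number of distinct values of the top entries joined to $I$.

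Points $w,w'\in X$ are \emph{adjacent} if $w-w'=\pm\delta^a$ for some $a$. The
next lemma is a variant of the inductive step in \cite[Lemma 4.3]{FGRZ}.

\begin{Lemma}\label{L:path}
Any $w,u\in X$ are joined by a sequence of adjacent points
$w=w^0,\ldots,w^l=u$ along which the sets
$\{\alpha\mid s_{w^j}(\alpha)\neq s_u(\alpha)\}$ weakly decrease.
\end{Lemma}
\begin{proof}
By induction on $\sum_a|w_a-u_a|$, it suffices to make one step towards $u$
that changes no sign on which $w$ and $u$ agree.

Suppose that $A=\{a\mid w_a<u_a\}$ is nonempty. Among the $a\in A$ with
$\operatorname{Re}w_a$ maximal choose one in the highest row, and pass to
$w+\delta^a$. An edge $(a,b)$ changes sign only if $w_a=w_b$. If it had the
same sign at $u$ as at $w$, then $u_b\geq u_a>w_b$, so $b\in A$. An edge
$(c,a)$ changes sign only if $w_c=w_a+1$. If it had the same sign at $u$ as at
$w$, then $u_c>u_a\geq w_c$, so $c\in A$. Both conclusions contradict the
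choice of $a$.

If $A$ is empty, consider the $a$ with $w_a>u_a$. Among those with
$\operatorname{Re}w_a$ minimal choose one in the lowest row, and pass to
$w-\delta^a$. The edges that change sign are the $(c,a)$ with $w_c=w_a$ and the
$(a,b)$ with $w_b=w_a-1$. Agreement of $w$ and $u$ on such an edge would give
$u_c\leq u_a<w_c$ or $u_b<u_a\leq w_b$, again contradicting the choice of $a$.
\end{proof}

\section{Background on universal tableaux modules and their deformations}

The constructions of this section are versions of those in \cite{EMV,FGRZ2,Web}.
In particular, the lattices $P^\eps$ play the role of the polynomial
representations of KLRW algebras used in \cite{SW}. We give proofs in the form
that we need.

\about{The generic module}
Put $U=U(\gl(n,\CC))$ and identify $\Gamma$ with
$\CC[x_a\mid a\in\Sigma]^{S_\mu}$. Consider the $\CC(x)$-vector space with
basis the symbols $T(x+z)$, $z\in\sum_{a\in\Sigma'}\ZZ\delta^a$. It is a
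faithful $U$-module under the Gelfand-Tsetlin formulas
\begin{align*}
E_{k,k+1}T(v)&=-\sum_{i=1}^k
\frac{\prod_j(v_{k,i}-v_{k+1,j})}{\prod_{j\neq i}(v_{k,i}-v_{k,j})}
T(v+\delta^{k,i}),\\
E_{k+1,k}T(v)&=\sum_{i=1}^k
\frac{\prod_j(v_{k,i}-v_{k-1,j})}{\prod_{j\neq i}(v_{k,i}-v_{k,j})}
T(v-\delta^{k,i}),\qquad cT(v)=c(v)T(v)\quad(c\in\Gamma),
\end{align*}
see \cite{Maz} or \cite[Sections 2 and 3]{EMV}.

Let $R=\CC[[y_a\mid a\in\Sigma]]$, with fraction field $F$. Let $Z=R^W$, and
let $\n$ be the maximal ideal of $Z$. Substituting $x=\vv+y$ we get a
$U$-module
\[
\T=\bigoplus_{w\in X}FT_w,\qquad T_w=T(w+y).
\]
The action of $Z\otimes U$ commutes with the action of $W$ given by
$\sigma(rT_w)=\sigma(r)T_{\sigma w}$.

By the theorems of Chevalley and Borel, $R^{W_w}$ is a free $Z$-module of rank
$B(w)$, and
\[
H_w=R^{W_w}/\n R^{W_w}
\]
is the cohomology ring of a product of partial flag varieties, one for each
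block.

\begin{Lemma}\label{L:CRT}
If $w_1,\ldots,w_l\in X$ lie in distinct $W$-orbits, then the map
$Z\otimes\Gamma\to\prod_iR^{W_{w_i}}$, $z\otimes c\mapsto(z\,c(w_i+y))_i$, is
onto.
\end{Lemma}
\begin{proof}
The completion of $\Gamma$ at $w$ is the ring of invariants in $R$ of the
stabilizer of $w$ in $S_\mu$. This stabilizer is the product of $W_w$ and a
subgroup of $S_n$, and the variables of the top row lie in $\n$. Hence $\Gamma$
maps onto the finite-dimensional local algebra $H_w$. Now apply the Chinese
remainder theorem and Nakayama's lemma.
\end{proof}

Let $1_w$ be the projection of $\T$ onto $\bigoplus_{w'\in Ww}FT_{w'}$. Let
$\A$ be the $Z$-span of the operators $1_wg1_{w'}$ with $g\in U$. By Lemma
\ref{L:CRT}, $\A$ is an algebra, and $\A$ and $Z\otimes U$ have the same
restrictions to any finite-dimensional subspace of $\T$. Moreover,
$\A_w=1_w\A1_w$ contains $R^{W_w}$, where $r\in R^{W_w}$ multiplies
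$T_{\sigma w}$ by $\sigma(r)$.

\about{The lattice of an orientation}
For an edge $\alpha=(a,b)$ put $y_\alpha=y_a-y_b$. Let $\Delta_w$ be the
product of the $y_a-y_b$ over all $a,b$ in a common block with $w_a>w_b$. Given
an orientation $\eps$, let $\psi_w$ be the product of the $y_\alpha$ with
$\eps(\alpha)=-$ and $s_w(\alpha)=+$. Set
\[
T^\eps_w=\frac{T_w}{\Delta_w\psi_w},\qquad
P^\eps=\Big(\bigoplus_{w\in X}RT_w^\eps\Big)^W.
\]
Since $\sigma(T^\eps_w)=T^\eps_{\sigma w}$, taking the coefficient of
$T_w^\eps$ identifies $1_wP^\eps$ with $R^{W_w}$. By Galois descent,
$F\otimes_Z1_wP^\eps=1_w\T$.

Let $w=w'\pm\delta^a$. Let $I$ be the set of positions $b$ in the block of $a$
with $w_b=w_a$. The group $K=W_w\cap W_{w'}$ is the stabilizer of $a$ in $W_w$.
Define
\[
\tau_{w,w'}:R^K\to R^{W_w},\qquad
r\mapsto\sum_{\sigma\in W_w/K}\sigma\Big(\frac{r}
{\prod_{b\in I\setminus\{a\}}(y_a-y_b)}\Big).
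\]
The powers $1,y_a,\ldots,y_a^{|I|-1}$ form a basis of $R^K$ over $R^{W_w}$, and
by Lagrange interpolation $\tau_{w,w'}$ sends them to $0,\ldots,0,1$. So
$\tau_{w,w'}$ is well defined and onto, and $(r,r')\mapsto\tau_{w,w'}(rr')$ is
a perfect pairing over $R^{W_w}$.

\begin{Lemma}\label{L:step}
Keep this notation, and put $\theta=\prod_{\alpha\in N(w)\setminus
N(w')}y_\alpha$. Let $E$ be the generator $E_{k,k+1}$ or $E_{k+1,k}$ whose
formula involves the shift from $w'$ to $w$.
\begin{enumerate}[(a)]
\item The coefficient of $T^\eps_w$ in $ET^\eps_{w'}$ is
$\eta\,\theta/\prod_{b\in I\setminus\{a\}}(y_a-y_b)$, with $\eta$ a unit of
$R^K$.
\item $P^\eps$ is stable under $U$ and $\A$. For each $r\in R^K$, the map
$R^{W_{w'}}\to R^{W_w}$, $p\mapsto\tau_{w,w'}(r\theta p)$, is induced by an
element of $1_w\A1_{w'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the coefficient of $T_w$ in $ET_{w'}$. Up to units of $R$, its
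numerator is the product of the $y_\alpha$ with $s_{w'}(\alpha)=+$ and
$s_w(\alpha)=-$. Its denominator is, up to units, the product of the $y_a-y_b$
over the $b\neq a$ in the block of $a$ with $w'_b=w'_a$. Multiplication by
$\psi_w/\psi_{w'}$ turns the numerator into $\theta$. Multiplication by
$\Delta_w/\Delta_{w'}$ turns the denominator into
$\pm\prod_{b\in I\setminus\{a\}}(y_a-y_b)$. The remaining unit is $K$-invariant
because the coefficient and these two products are. This proves (a).

The points $w\mp\delta^b$ lying in $Ww'$ are those with $b\in I$, that is, the
$\sigma w'$ with $\sigma\in W_w/K$. Hence $1_wE1_{w'}$ acts on $P^\eps$ by
$p\mapsto\tau_{w,w'}(\eta\theta p)$, and $P^\eps$ is stable. We may compose
this operator with $R^{W_w}$ on the left and $R^{W_{w'}}$ on the right. These
two rings generate $R^K=R^{W_w}[y_a]$, because $\sum_{b\in I}y_b$ lies in the
first and $\sum_{b\in I\setminus\{a\}}y_b$ lies in the second. Part (b)
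follows.
\end{proof}

Thus $H^\eps=P^\eps/\n P^\eps$ is a $U$-module with $H^\eps[w]=H_w$.

\about{The universal tableaux module}
We use the realization of $V=V(T(\vv))$ in $\Gamma^*$ given in
\cite{EMV,FGRZ2}. If $gT(x)=\sum_za_z(g)T(x+z)$, then $g\in U$ acts on
$\Gamma^*$ by the transpose of $c\mapsto\sum_za_z(g)c(x+z)$. The space $V[w]$
has dimension $B(w)$ and is spanned by the derivative tableaux
$c\mapsto(\partial_\sigma c(w+y))|_{y=0}$, where the $\partial_\sigma$,
$\sigma\in W$, are divided differences. These are $Z$-linear, so $V[w]$ is the
space of functionals that factor through the surjection $\Gamma\to H_w$.

\begin{Lemma}\label{L:V}
$V\cong H^+$, where $+$ is the constant orientation.
\end{Lemma}
\begin{proof}
Pair $\sum_wt_wT_w\in\T$ with $c\in\Gamma$ by $\sum_wt_wc(w+y)$. On
$p\in1_wP^+=R^{W_w}$ this gives
$\sum_{\sigma\in W/W_w}\sigma\big(p\,c(w+y)/\Delta_w\big)$. This sum lies in
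$Z$, and up to sign its constant term is the Poincar\'e pairing of the classes
of $p$ and $c$ in $H_w$. Taking constant terms therefore defines a map
$H^+\to\Gamma^*$ that sends each $H_w$ bijectively onto $V[w]$. It is
$U$-linear by the definition of the action on $\Gamma^*$.
\end{proof}

\about{Simple modules and idempotents}\label{idempotents}
We next check that $\A$ accounts for all the simple modules.

\begin{Lemma}\label{L:simples}
The simple modules in $\GT_\zeta$ are the same as the simple $\A$-modules, with
$\n$ acting by zero and $1_w$ acting as the projection onto $M[w]$.
\end{Lemma}
\begin{proof}
Let $M$ be a simple Gelfand-Tsetlin module with $M[w]\neq0$. Regard $R$ as a
flat $\Gamma$-algebra through $c\mapsto c(w+y)$. We claim that the map
$U\otimes_\Gamma R\to\T$, $g\otimes r\mapsto rgT_w$, is injective. The map
$g\mapsto(a_z(g))_z$ is injective and right $\Gamma$-linear, and its values are
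invariant under the semilinear action of $S_\mu$. By Galois descent, invariant
vectors that are independent over $\CC(x)^{S_\mu}$ are independent over
$\CC(x)$, and hence over $F$. So $U\otimes_\Gamma F$ embeds in $\T$. Since $U$
is torsion-free and $R$ is flat, $U\otimes_\Gamma R$ embeds in
$U\otimes_\Gamma F$. This proves the claim.

Now $M[w]$ contains an eigenvector for $\Gamma$. Thus $M$ is a quotient of
$U\otimes_\Gamma R\subset\T$, with $R$ acting on $M$ through its residue field.
Subspaces of $\T$ stable under $Z\otimes U$ are stable under $\A$, so $M$ is a
simple $\A$-module killed by $\n$. The algebra $\Gamma$ acts on $1_{w'}M$
through $H_{w'}$, and therefore $1_{w'}M=M[w']$.

Conversely, $\A_w$ embeds in $\operatorname{End}_Z(1_wP^+)$, so it is finite
over $Z$. By Nakayama's lemma $\n$ kills each simple $\A$-module $M$. Letting
$g\in U$ act on $1_wM$ by the finite sum $\sum_{w'\in X/W}1_{w'}g1_w$ makes $M$
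a simple object of $\GT_\zeta$.
\end{proof}

As for any idempotent, $M\mapsto1_wM$ is a bijection from the simple modules
with $M[w]\neq0$ to the simple $\A_w$-modules. The algebra $\A_w$ is finite
over the complete local ring $Z$, so idempotents lift from its semisimple
quotient $\prod_M\operatorname{End}_\CC(M[w])$. Each primitive idempotent
$f\in\A_w$ is therefore \emph{attached} to one simple module $M$, in the sense
that $\dim fM=1$ and $f$ kills all other simple modules. We will use three
facts.
\begin{enumerate}
\item[(I1)] $1_w$ is a sum of primitive idempotents, exactly $\dim M[w]$ of
which are attached to $M$.
\item[(I2)] If $f\in\A_w$ and $f'\in\A_{w'}$ are attached to $M$, then $f=gg'$
and $f'=g'g$ for some $g,g'\in\A$.
\item[(I3)] If $f$ is attached to $M$, then the composition multiplicity
$[V:M]=\dim fV$ equals the rank of $f$ on $\T$. It also equals $\dim fH^\eps$
for every orientation $\eps$.
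\end{enumerate}
For (I2), use the simplicity of $M$ to choose $g\in f\A f'$ and $g'\in f'\A f$
with $gg'M\neq0$. Then $gg'$ is a unit of the local ring $f\A f$, so we can
arrange that $gg'=f$. Now $g'g$ is a nonzero idempotent of the local ring
$f'\A f'$, so it equals $f'$. Fact (I3) holds because $fP^\eps$ is a direct
summand of the free $Z$-module $1_wP^\eps$. In particular $[V:M]\geq1$, as is
known from \cite{SW}.

\section{Simple modules associated to types}

\about{Chambers}
We first note that the support of a simple module is determined by signs.

\begin{Lemma}\label{L:chamber}
Let $M$ be simple in $\GT_\zeta$. If $s_w=s_{w'}$ and $M[w]\neq0$, then
$M[w']\neq0$.
\end{Lemma}
\begin{proof}
By Lemma \ref{L:path} we may assume that $w$ and $w'$ are adjacent. Let
$(r_i)$ and $(r_i^*)$ be dual bases of $R^K$ for $\tau_{w',w}$, and choose
$r\in R^K$ with $\tau_{w,w'}(r)=1$. For $p\in R^{W_w}$ we have
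\[
p=\tau_{w,w'}(rp)=\sum_i\tau_{w,w'}\big(rr_i^*\,\tau_{w',w}(r_ip)\big).
\]
Here $\theta=1$ in both directions, so Lemma \ref{L:step}(b) gives
$1_w\in\A1_{w'}\A$.
\end{proof}

\about{The socle of $H^\eps$}
For an orientation $\eps$ put
\[
e_w=e_w^\eps=\prod_{\alpha\in N^\eps(w)}y_\alpha\in R^{W_w},\qquad
M_\eps=\bigoplus_{w\in X/W}e_wH_w\subset H^\eps .
\]

\begin{Theorem}\label{T:simple}
If $\eps$ is a type, then $M_\eps$ is a simple submodule of $H^\eps$, contained
in every nonzero submodule. In particular $M_+=V_\soc$. Moreover
$[V:M_\eps]=1$, and distinct types give non-isomorphic modules.
\end{Theorem}
\begin{proof}
In the notation of Lemma \ref{L:step}, $\theta e_{w'}$ is divisible by the
$W_w$-invariant element $e_w$. Hence $1_wE1_{w'}$ maps $e_{w'}H_{w'}$ into
$e_wH_w$, and $M_\eps$ is a submodule.

Choose a $W$-fixed point $u$ with $s_u=\eps$. Then $H_u=\CC$ and $e_u=1$. By
Lemma \ref{L:path}, each point is joined to $u$ by steps from a point $w$ to an
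adjacent point $w'$ with $N(w')\subset N(w)$. Consider such a step.

First, $\A$ contains the maps $H_w\to H_{w'}$ induced by
$p\mapsto\tau_{w',w}(rp)$ for $r\in R^K$. If all of them kill the class of $p$,
then
\[
p=\sum_ir_i^*\,\tau_{w',w}(r_ip)\in\n R^K\cap R^{W_w}=\n R^{W_w},
\]
where $(r_i),(r_i^*)$ are dual bases and the last equality follows by
averaging. So a submodule with nonzero component at $w$ has nonzero component
at $w'$. It follows that every nonzero submodule contains $e_u$.

Second, choose $r$ with $\tau_{w,w'}(r)=1$. The map
$p\mapsto\tau_{w,w'}\big(r\frac{e_w}{e_{w'}}p\big)$ lies in $\A$ and sends
$e_{w'}$ to $e_w$. So the submodule generated by $e_u$ contains all the $e_w$,
and equals $M_\eps$. This proves the first assertion, and Lemma \ref{L:V} gives
the second.

Finally, $1_u$ has rank one and is attached to $M_\eps$, so $[V:M_\eps]=1$. If
$\eps'\neq\eps$ then $e_u^{\eps'}$ has positive degree, so $M_{\eps'}[u]=0$.
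\end{proof}

\section{Refinements of the FO inequality and a proof of the gap bounds}

\about{Traces along a lacing}\label{traces}
Let $R'$ be the ring obtained from $R$ by inverting all $y_a-y_b$ with
$a\neq b$ in a common block. Fix an orientation $\eps$. For $g\in\A$ denote by
$g_{w,w'}$ the coefficient of $T^\eps_w$ in $gT^\eps_{w'}$. Then
\begin{equation}\label{triangular}
g_{w,w'}\in R',\qquad\text{and}\qquad g_{w,w'}\in y_\alpha R'\quad\text{if }
\alpha\in N(w)\setminus N(w').
\end{equation}
Indeed, this holds for the diagonal operators coming from $Z$, $\Gamma$ and the
$1_w$, and it holds for $E_{k,k+1}$ and $E_{k+1,k}$ by Lemma \ref{L:step}(a).
It passes to products, since for any $w''$ the set $N(w)\setminus N(w')$ is
contained in $(N(w)\setminus N(w''))\cup(N(w'')\setminus N(w'))$.

If $L$ is a lacing, none of the inverted elements lies in the ideal of $R$
generated by the $y_\alpha$, $\alpha\in L$. So
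$R_L=R'/(y_\alpha\mid\alpha\in L)$ is a domain of characteristic zero. By
\eqref{triangular}, the image of $g_{w,w'}$ in $R_L$ vanishes unless
$N(w)\cap L\subset N(w')\cap L$. Hence, over $R_L$, the matrices of $\A$ are
block triangular for the partition of $X$ into the sets
\[
X_o=\{w\in X\mid s_w|_L=o\},\qquad o:L\to\{\pm\}.
\]
Taking the diagonal block $\pi_o(g)=(g_{w,w'})_{w,w'\in X_o}$ is thus a
homomorphism from $\A$ to matrices over $R_L$ with finitely many nonzero
entries.

\begin{Definition}
For a simple module $M$ in $\GT_\zeta$ we set $m_o(M)=\tr\pi_o(f)$, where $f$
is an idempotent attached to $M$.
\end{Definition}

This is the rank of an idempotent matrix, hence a nonnegative integer. It does
not depend on $f$, by (I2). It does not depend on $\eps$, because rescaling a
basis does not change diagonal entries. If $L'\subset L$ and $o':L'\to\{\pm\}$,
applying the map $R_{L'}\to R_L$ gives
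\begin{equation}\label{refine}
m_{o'}(M)=\sum_{o|_{L'}=o'}m_o(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
For $L'=\emptyset$, the left side of \eqref{refine} is $[V:M]$ by (I3). Apply
$\tr\pi_o$ to the decomposition (I1). Since $\tr\pi_o(1_w)=|Ww\cap X_o|=
B_o(w)$, we obtain (i). For (ii), take any $o$ with $m_o(M)>0$.

One implication of (iii) is part of Theorem \ref{T:simple}. For the other,
suppose that $[V:M]=1$. Each lacing then has exactly one $o$ with
$m_o(M)\neq0$, and by \eqref{refine} these functions are compatible with
restriction. A single edge $\alpha$ is a lacing; let $\eps(\alpha)$ be the sign
selected in this way. The elements of $\A$ commute with $W$, so
$f_{\sigma w,\sigma w}=\sigma(f_{w,w})$ for $f\in\A$ and $\sigma\in W$. Hence
$\eps$ is an orientation.

Let $(a,b)$ and $(a,b')$ be distinct edges ending in the top row, with
$\vv_b\leq\vv_{b'}$. They form a lacing, and $X_o$ is empty when $o(a,b)=+$ and
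$o(a,b')=-$. So this $o$ is not the restriction of $\eps$. By Lemma
\ref{L:types}, $\eps$ is a type.

Let $f\in\A_w$ be attached to $M$, and write it in the basis $T^\eps$. Take
$\alpha\in N(w)$ and reduce modulo $y_\alpha$. If $w'$ does not violate
$\alpha$, then $f_{w,w'}$ vanishes by \eqref{triangular}. The diagonal block
indexed by the points that violate $\alpha$ is an idempotent of rank zero, by
the definition of $\eps$, so it vanishes too. Thus $f_{w,w'}\in y_\alpha R'$
for every $w'$.

It follows that for $p\in P^\eps$ the coefficient of $T^\eps_w$ in $fp$ lies in
$y_\alpha R'\cap R=y_\alpha R$ for all $\alpha\in N(w)$. The $y_\alpha$ are
pairwise non-associate primes of $R$, so this coefficient lies in
$e_wR\cap R^{W_w}=e_wR^{W_w}$. Hence $fH^\eps\subset M_\eps$. By (I3) we have
$fH^\eps\neq0$. So $f$ does not kill $M_\eps$, and $M\cong M_\eps$.
\end{proof}

\about{The two gaps}
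We can now prove the inequalities stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
For the empty lacing, Theorem \ref{second}(i) reads
\begin{equation}\label{total}
\sum_M[V:M]\dim M[w]=B(w).
\end{equation}
A simple module other than the $M_\eps$ has $[V:M]\geq2$, and (iv) follows.

Let $\eps$ be a type and let $u$ be a $W$-fixed point with $s_u=\eps$.
Computing with the idempotent $1_u$ gives $m_{\eps|_L}(M_\eps)=1$ for every
lacing $L$. Therefore $\dim M_\eps[w]\leq B_{\eps|_L}(w)$.

Suppose that $w$ violates $\alpha=(a,b)$. Let $I$ and $J$ be the $W$-orbits of
$a$ and $b$, and let $L$ consist of $\min(|I|,|J|)$ disjoint edges from $I$ to
$J$. The group $W$ is transitive on $I\times J$, so the proportion of
$\sigma\in W$ with $\sigma\alpha\in L$ is $1/\max(|I|,|J|)\geq1/d$. For these
$\sigma$ the point $\sigma w$ violates an edge of $L$. Thus
$B_{\eps|_L}(w)\leq(1-\frac1d)B(w)$, which is (iii).

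If $s_w=\eps$ then $e_w=1$, so $\dim M_\eps[w]=B(w)$. Together with (iii) and
Theorem \ref{T:simple} this proves (ii).
\end{proof}

The number of simple modules with a given weight in their support is known to
be at most $Q_n$ \cite{FO14,Web}. For $n\geq5$ the following bound is smaller.

\begin{Corollary}
A character of $\Gamma$ lies in the support of at most
$\frac12Q_n+2^{n-3}(n+1)$ simple Gelfand-Tsetlin modules.
\end{Corollary}
\begin{proof}
If $W\neq S_1\times\cdots\times S_{n-1}$ then $B(w)\leq Q_n/2$, and
\eqref{total} suffices. Otherwise there are $t\leq2^{n-2}(n+1)$ types. All but
at most $t$ of the nonzero terms in \eqref{total} are at least $2$, so there
are at most $(Q_n+t)/2$ nonzero terms.
\end{proof}

\section{Realization of weight spaces in the cohomology of quiver flag
varieties}

\about{One-sided types}
A \emph{chain} is a maximal sequence $C_p,C_{p+1},\ldots,C_q$ of classes, with
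$C_k$ in row $k$, whose entries are all congruent modulo $\ZZ$. The edges are
the elements of the sets $C_k\times C_{k+1}$. We call a type \emph{one-sided}
if it is constant on each of these sets. This is automatic for $k+1<n$. The
type $+$ is always one-sided, and so is every type when $\vv=\mathbf0$.

Fix a one-sided type $\eps$. Choose a \emph{height function} $h:\Sigma\to\ZZ$
that maps each class bijectively onto an interval, subject to the following
rules in each chain.
\begin{itemize}
\item If $\eps=+$ on $C_k\times C_{k+1}$, then $\min h(C_k)=\min h(C_{k+1})$.
\item If $\eps=-$ on $C_k\times C_{k+1}$, then $\max h(C_k)=\max h(C_{k+1})$.
\item If $b,b'\in C_n$ and $\vv_b<\vv_{b'}$, then $h(b)<h(b')$.
\end{itemize}
Let $L$ be the lacing formed by the edges $(a,b)$ with $h(a)=h(b)$.

\begin{Theorem}\label{T:character}
For every $w\in X$ we have
\[
\dim M_\eps[w]=\#\{w'\in Ww\mid s_{w'}(\alpha)=\eps(\alpha)
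\text{ for all }\alpha\in L\}.
\]
\end{Theorem}

For $\eps=+$ the numbering in the introduction is a height function, so this
contains Theorem \ref{main}(i). We will identify $M_\eps[w]$ with the
cohomology of a variety of flags in a generic quiver representation. The
diagram $L$ is an adaptation of the description of generic representations of
type $A$ due to Abeasis \cite{Abe}. The surjectivity in Step 2 below is
analogous to results on rigid representations in \cite{CEFR,Mak}, and the
theorem itself is analogous to the irreducibility of a product of unlinked
segments \cite{Zel}.

\about{An open orbit}
For a class $C$ let $\CC^C$ be the vector space with basis
$\{\mathbf e_a\}_{a\in C}$. Let $G$ be the product of the groups $GL(\CC^C)$
over all blocks. Let $G'$ be the product, over the classes $C$ of the top row,
of the Borel subgroups of $GL(\CC^C)$ that preserve the subspaces
$\langle\mathbf e_b\mid h(b)\geq j\rangle$, $j\in\ZZ$. To consecutive classes
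$C_k,C_{k+1}$ of a chain we assign
$\operatorname{Hom}(\CC^{C_k},\CC^{C_{k+1}})$ if their sign is $+$, and
$\operatorname{Hom}(\CC^{C_{k+1}},\CC^{C_k})$ if it is $-$. Let $\Rep$ be the
direct sum of these spaces. It is a representation of $G\times G'$, with a
basis of matrix units $\varphi_\alpha$ indexed by the edges. Put
$\varphi=\sum_{\alpha\in L}\varphi_\alpha$.

\begin{Lemma}\label{L:open}
The $(G\times G')$-orbit $O$ of $\varphi$ is open in $\Rep$, and the stabilizer
of $\varphi$ is connected.
\end{Lemma}
\begin{proof}
The stabilizer is the group of units of the associative algebra
$\{\xi\in\operatorname{Lie}(G\times G')\mid\xi\varphi=\varphi\xi\}$. It is
Zariski open in a vector space, hence connected.

It remains to show that the map $\xi\mapsto\xi\varphi-\varphi\xi$ is onto
$\Rep$. Fix a chain and integers $i,j$, and put $J_k=h(C_k)$. Let $\xi_k$ be
the matrix entry of $\xi$ on $\CC^{C_k}$ from height $i$ to height $j$. It is a
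free parameter if $i,j\in J_k$ and either $k<n$ or $i\leq j$. Otherwise we read
it as zero. The entry of $\xi\varphi-\varphi\xi$ from height $i$ to height $j$
between rows $k$ and $k+1$ is $\pm(\xi_{k+1}-\xi_k)$. Such an entry exists in
two situations:
\begin{itemize}
\item the sign is $+$, so $\min J_k=\min J_{k+1}$, and $i\in J_k$,
$j\in J_{k+1}$;
\item the sign is $-$, so $\max J_k=\max J_{k+1}$, and $i\in J_{k+1}$,
$j\in J_k$.
\end{itemize}
If $i\geq j$, then in both situations $i,j\in J_k$, so $\xi_k$ is free. If
$i<j$, then in both situations $i,j\in J_{k+1}$, so $\xi_{k+1}$ is free. The
entries can thus be given arbitrary values, by solving for decreasing $k$ when
$i\geq j$ and for increasing $k$ when $i<j$. Different chains and different
pairs $(i,j)$ involve disjoint sets of parameters, so the map is onto.
\end{proof}

\about{The character formula}
We use Deligne's global invariant cycle theorem
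\cite[Th\'eor\`eme 4.1.1]{Del}. It says that if $\mathcal X\to S$ is a smooth
proper morphism, $S$ is a smooth connected complex variety and
$\overline{\mathcal X}$ is a smooth compactification of $\mathcal X$, then the
rational cohomology of $\overline{\mathcal X}$ maps onto the monodromy
invariants in the rational cohomology of a fibre.

\begin{proof}[Proof of Theorem \ref{T:character}]
Filter each $\CC^C$ by the subspaces
$\mathcal F^t=\langle\mathbf e_a\mid w_a\geq t\rangle$. Let $Q\subset G$ be the
stabilizer of these filtrations and put $Y=G/Q$. Then $H^*(Y,\CC)=H_w$, where
the $y_a$ with $a\in\Sigma'$ are the Chern roots of the tautological bundles
and the variables of the top row are zero.

Let $\Rep_w$ be the span of the $\varphi_\alpha$ with $\alpha\notin N(w)$. It
consists of the maps that send $\mathcal F^t$ to $\mathcal F^t$ on the summands
of sign $+$, and $\mathcal F^t$ to $\mathcal F^{t+1}$ on those of sign $-$. By
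the third rule for $h$, the group $G'$ preserves the filtrations of the top
row. Hence $\Rep_w$ is stable under $Q\times G'$.

The vector bundle $\mathcal E=G\times_Q\Rep_w$ over $Y$ has a projective
$(G\times G')$-equivariant map $\rho:\mathcal E\to\Rep$. Its fibre over
$\varphi$ is
\[
Y'=\{gQ\in Y\mid g^{-1}\varphi\in\Rep_w\}.
\]
This is the zero locus of the section $s$ of $G\times_Q(\Rep/\Rep_w)$ defined
by $\varphi$. The Chern roots of that bundle are the $\pm y_\alpha$ with
$\alpha\in N(w)$, so its Euler class is $\pm e_w$. Let $\iota:Y'\to Y$ be the
inclusion.

\emph{Step 1: $\chi(Y')=B_{\eps|_L}(w)$.} The one-parameter subgroup
$\mathbf e_a\mapsto t^{h(a)}\mathbf e_a$ of $G\times G'$ fixes $\varphi$, so it
acts on $Y'$. Since $h$ is injective on each block, its fixed points in $Y$ are
the $\sigma Q$ with $\sigma\in W/W_w$. Such a point lies in $Y'$ if and only if
$\varphi\in\sigma\Rep_w=\Rep_{\sigma w}$, that is, if and only if $\sigma w$
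violates no edge of $L$. The Euler characteristic of $Y'$ equals that of its
fixed point set, and the claim follows.

If $Y'$ is empty, then $s$ vanishes nowhere. In that case $e_w=0$ in $H_w$ and
both sides of the formula are zero. Assume from now on that $Y'$ is nonempty.
By Lemma \ref{L:open}, generic smoothness and equivariance, $\rho$ is smooth
over $O$. In particular $Y'$ is smooth and projective.

\emph{Step 2: $\iota^*:H^*(Y)\to H^*(Y')$ is onto.} The family
$\rho^{-1}(O)\to O$ is the homogeneous bundle associated to the action of the
stabilizer of $\varphi$ on $Y'$. The stabilizer is connected, so the monodromy
on $H^*(Y')$ is trivial. A smooth compactification of $\mathcal E$ also
compactifies $\rho^{-1}(O)$, so by Deligne's theorem its cohomology maps onto
$H^*(Y')$. This map factors through $H^*(\mathcal E)=H^*(Y)$.

\emph{Step 3: $e_wH_w\cong H^*(Y')$.} At a point over $\varphi$, the tangent
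space of $\mathcal E\subset Y\times\Rep$ consists of the pairs $(v,\phi)$ such
that $ds(v)$ is minus the class of $\phi$ in the quotient bundle. Since $d\rho$
is onto, so is $ds$. Thus $s$ is transversal to the zero section, and
$\iota_*(1)=\pm e_w$. By the projection formula, multiplication by $\pm e_w$ is
$\iota_*\iota^*$. Under Poincar\'e duality $\iota_*$ is the transpose of
$\iota^*$, so it is injective by Step 2. Hence $\iota_*$ maps $H^*(Y')$
isomorphically onto $e_wH_w$.

Step 2 also shows that $Y'$ has no odd cohomology. Therefore
$\dim M_\eps[w]=\dim H^*(Y')=\chi(Y')$, and Step 1 completes the proof.
\end{proof}

\about{Optimality of the constants}
It remains to prove the last part of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}(v)]
Let $\vv=\mathbf0$ and $n\geq3$, so $d=n-1$. Fill rows $n-1,n-2,\ldots,1$, in
this order, with $-1,-2,-3,\ldots$, and call the result $w^\circ$. All its
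signs are positive.

Let $w$ be obtained from $w^\circ$ by exchanging the least entry of row $n-1$
with the greatest entry of row $n-2$. Then $B(w)=Q_n$, and $w$ has exactly one
negative edge, which lies between these two rows. The lacing $L$ of the type
$+$ contains $n-2$ of the $(n-2)(n-1)$ edges between these rows. By Theorem
\ref{T:character}, $\dim V_\soc[w]=(1-\frac1{n-1})Q_n$.

Next let $u=\delta^{2,1}$. Then $B(u)=2$, and $H_u$ vanishes in polynomial
degrees above $1$. For each position $b$ of row $3$, the two edges from row $2$
to $b$ have opposite signs at $u$. So $e_u^\eps$ has degree at least $3$, and
$M_\eps[u]=0$, for every type $\eps$. By \eqref{total} and Theorem
\ref{second}(iii), exactly one simple module $M$ has $u$ in its support, and
$[V:M]=2$. Now let $w$ be $w^\circ$ with its entry at $(2,1)$ replaced by $1$.
Then $s_w=s_u$ and $B(w)=Q_n$. By Lemma \ref{L:chamber}, $M$ is the only simple
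module with $w$ in its support, and \eqref{total} gives $\dim M[w]=Q_n/2$.
\end{proof}

\begin{Example}
Let $n=4$, and let the first three rows of $\vv$ be $(0)$, $(0,0)$ and
$(0,a,b)$, with $a$, $b$ and the top row generic. Then $\dim V_\soc[w]$ is the
number of elements $t$ of the set $\{w_{2,1},w_{2,2}\}$ such that
$w_{1,1}\leq t\leq w_{3,1}$.
\end{Example}

\begin{Example}
For $\vv=\mathbf0$ the socle is the Verma module $M(-\tilde\rho)$ of
\cite[Theorem 1.2]{FGRZ}. Let $w\in X$ have weakly decreasing rows, and put
$\nu_{k,i}=\#\{j\mid w_{k+1,j}\geq w_{k,i}\}$. The multiplicity of $w$ is zero
unless $w_{n-1,1}\leq0$, and in that case
\[
\dim M(-\tilde\rho)[w]=\frac1{|W_w|}\prod_{k=1}^{n-2}\prod_{i=1}^k
\max(0,\nu_{k,i}-i+1).
\]
To see this, count the $\sigma\in W$ with $\sigma w$ monotone, one row at a
time from the bottom. Once row $k$ is arranged, choose in turn the entries of
row $k+1$ placed above $w_{k,1},w_{k,2},\ldots$; the sets of admissible entries
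are nested. For $n=4$ and $w=-\delta^{1,1}-\delta^{2,2}-\delta^{3,3}$ the
formula gives $4$, which is the upper estimate in \cite[Remark 6.8]{FGRZ}.
\end{Example}

For types that are not one-sided, Theorem \ref{T:simple} still expresses
$\dim M_\eps[w]$ as the rank of multiplication by $e_w$ on $H_w$. We do not
have a counting formula for this rank, and in general no lacing provides one.

\begin{Remark}
Let $n=3$ and let $\vv$ be integral with top row $(4,2,0)$. Write
$w=(w_{2,1},w_{2,2};w_{1,1})$, and let $\eps$ be the type of $(3,3;3)$. If
$w_{2,1}\neq w_{2,2}$, then $H_w=\CC[y_{2,1}]/(y_{2,1}^2)$ and each $y_\alpha$
equals $\pm y_{2,1}$ there. So $\dim M_\eps[w]=\max(0,2-|N(w)|)$.

Suppose that this always equals $B_{\eps|_L}(w)$ for some lacing $L$. The
points $(4,3;4)$, $(5,3;3)$ and $(4,2;2)$ have multiplicity one. They force $L$
to contain an edge $\alpha$ starting in row $1$, an edge $\beta$ ending at the
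top entry $4$, and an edge $\gamma$ ending at the top entry $2$. Each is unique
because $L$ is a lacing. The points $(5,3;4)$ and $(5,2;2)$ have multiplicity
zero, which forces $\alpha$, $\beta$ and $\gamma$ to meet row $2$ at the same
position. But then $B_{\eps|_L}(4,2;3)=1$, whereas $M_\eps[(4,2;3)]=0$. It would
be interesting to find a combinatorial rule that covers these types.
\end{Remark}

\end{document}
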